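# Maximal conformally flat extensions from light rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi Salvemini proved that every globally hyperbolic conformally flat spacetime of dimension at least 3 has a unique maximal conformally flat Cauchy extension. We give a short, elementary proof. A linear ordinary differential equation along light rays represents every point of every extension by a compact connected sphere in one fixed manifold. Any two of these spheres are equal or disjoint, and the set of all of them is the maximal extension. The same proof applies to real-analytic conformal structures.

## 1. Introduction

A *spacetime* is a connected, orientable, Hausdorff, second countable smooth manifold of dimension $n\ge 3$ with a time-oriented conformal class of Lorentzian metrics. It is *conformally flat* if it is covered by *Minkowski charts*, that is, charts in which the Minkowski metric $\eta$ belongs to the class. A *Cauchy hypersurface* is a subset met exactly once by every inextendible timelike curve. A spacetime is *globally hyperbolic* if it has one.

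An *embedding* is a conformal diffeomorphism onto an open subset that preserves time orientation. It is a *Cauchy embedding* if it maps some Cauchy hypersurface onto a Cauchy hypersurface. An *extension* of $M$ is a conformally flat spacetime $N$ with a Cauchy embedding $M\to N$, through which we regard $M$ as an open subset of $N$. We call $M$ *maximal* ($C_0$-maximal in [R]) if $N=M$ for every extension $N$.

We prove the main theorem of [R] (Theorem 1.7 there), together with its universal property.

**Theorem 1.** *Every globally hyperbolic conformally flat spacetime $M$ of dimension $n\ge3$ has a maximal extension $\widehat M$, unique up to a unique conformal diffeomorphism fixing $M$ pointwise. Every extension $N$ of $M$ has a unique Cauchy embedding into $\widehat M$ fixing $M$ pointwise.*

### Previous proofs

Rossi Salvemini [R] follows the scheme of Choquet-Bruhat and Geroch [CG]. She applies Zorn's lemma twice, obtains second countability from developing maps on universal covers, and analyses achronal boundaries to show that a gluing of two extensions is Hausdorff. For the Einstein equations, Sbierski [Sb] removed Zorn's lemma from this scheme, but the boundary analysis remains.

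The simplest previous proof we know is due to Smaï [Sm1]. For simply connected $M$, she uses the developing map into the Einstein universe to build an enveloping spacetime that contains all extensions of $M$. The maximal extension is a Cauchy development in that spacetime. The general case is then deduced from the simply connected one.

The second part of [R] concerns completeness of maximal spacetimes. It was simplified in [Sm2] and is not our subject.

### What is new

We construct $\widehat M$ directly, whatever the topology of $M$, as a set of disjoint compact spheres in a fixed manifold. Second countability is inherited from that manifold. The Hausdorff property, which is the hard step in the gluing proofs, reduces to separating two disjoint compact sets.

The proof needs no Liouville theorem, Einstein universe, developing map, covering space or group quotient. It also needs no Cauchy developments, horizons, limit curves or Zorn's lemma. Beyond elementary differential geometry and the identity theorem in one real variable, it uses only the two standard facts stated in Section 2.

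Because there is no model space, the proof also gives the theorem for real-analytic conformal structures (Theorem 6). To our knowledge that statement is new.

Two ingredients are classical. Our parameter on null geodesics is an angular form of the conformally invariant projective parameter; see Markowitz [Ma]. Describing a point by its *sky*, the sphere of light rays through it, goes back to Penrose and Low; see [L]. Bautista, Ibort and Lafuente [BIL] use skies and projective parameters to attach boundaries to three-dimensional spacetimes, and Chruściel [C] uses null geodesics to study uniqueness of conformal boundaries. We use no results from these papers.

## 2. Preliminaries

**(F1)** A globally hyperbolic spacetime has a smooth spacelike Cauchy hypersurface [BS]. Any such hypersurface is closed and is met exactly once by every inextendible causal curve, in particular by every maximal null geodesic. No causal curve meets it twice [O, Chapter 14, Lemmas 29 and 42].

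**(F2)** Let $\tilde g=\phi^{-2}g$ with $\phi>0$. A null $g$-geodesic with affine parameter $\lambda$ is a null $\tilde g$-geodesic with affine parameter $\tilde\lambda$, where $d\tilde\lambda=\phi^{-2}d\lambda$. For null vectors $k$,
$$\mathrm{Ric}_{\tilde g}(k,k)=\mathrm{Ric}_g(k,k)+(n-2)\,\phi^{-1}\,\mathrm{Hess}_g\phi\,(k,k).$$
See [W, Appendix D].

The following observation is immediate from uniqueness of limits in a Hausdorff manifold.

**(∗)** If $\sigma$ is an inextendible curve and $U$ is open, then the restriction of $\sigma$ to any component of $\sigma^{-1}(U)$ is inextendible in $U$.

**Lemma 2.** *If $N$ is an extension of $M$, every Cauchy hypersurface of $M$ is a Cauchy hypersurface of $N$.*

*Proof.* Let $S_0$ be a Cauchy hypersurface of both, and let $\sigma$ be an inextendible timelike curve in $N$. By (∗), $\sigma$ meets $S_0$ on each component of $\sigma^{-1}(M)$. Since $\sigma$ meets $S_0$ exactly once, there is exactly one component. By (∗) again, $\sigma$ meets each Cauchy hypersurface of $M$ exactly once. ∎

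## 3. Proof of Theorem 1

Fix a metric $g_0$ in the class of $M$ and a smooth spacelike Cauchy hypersurface $S\subset M$, with future unit normal $\nu$. The manifold
$$K=\{v\in TM|_S:\ g_0(v,v)=0,\ g_0(v,\nu)=-1\}$$
contains exactly one vector in each future null direction along $S$. The whole construction takes place in $K\times\mathbb R$.

### Step 1. A parameter on light rays

Let $N$ be an extension of $M$. By Lemma 2, $S$ is a Cauchy hypersurface of $N$, so it is closed in $N$. Using a cutoff function, choose a metric $g$ in the class of $N$ that equals $g_0$ near $S$.

For $v\in K$, let $\gamma_v(\lambda)$ be the maximal $g$-geodesic with $\gamma_v'(0)=v$. Along it, let $u$ be the complex-valued solution of the linear equation
$$u''+qu=0,\qquad q=\frac{\mathrm{Ric}_g(\gamma_v',\gamma_v')}{n-2},\qquad u(0)=1,\quad u'(0)=i. \tag{1}$$
The Wronskian $\operatorname{Im}(\bar u u')$ is constantly $1$. Hence $u$ never vanishes, and its continuous argument
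$$\theta=\arg u,\qquad \theta(0)=0,$$
satisfies $\theta'=|u|^{-2}>0$. We use $\theta$ to parametrize $\gamma_v$. Let $\Omega_N\subset K\times\mathbb R$ be the set of pairs $(v,\theta)$ that occur, and define
$$E_N:\Omega_N\to N,\qquad E_N(v,\theta(\lambda))=\gamma_v(\lambda).$$
The vector $\partial_\theta E_N$ is future null.

The differential equation in (1) is conformally invariant. Indeed, let $\tilde g=\phi^{-2}g$ on some open set and put $\tilde u=u/\phi$. By (F2),
$$\frac{d\tilde u}{d\tilde\lambda}=\phi u'-\phi'u,\qquad \tilde q=\phi^4\Big(q+\frac{\phi''}{\phi}\Big),$$
and therefore
$$\frac{d^2\tilde u}{d\tilde\lambda^2}+\tilde q\,\tilde u=\phi^3(u''+qu)=0,\qquad \arg\tilde u=\theta. \tag{2}$$

**Lemma 3.**

*(a) The set $\Omega_N$ is open and meets each line $\{v\}\times\mathbb R$ in an interval containing $0$.*

*(b) The map $E_N$ is a smooth fibre bundle with fibre the sphere $\mathbb S^{n-2}$, and $E_N^{-1}(S)=K\times\{0\}$.*

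*(c) Neither $\Omega_N$ nor $E_N$ depends on $g$. If $f:N_1\to N_2$ is an embedding between extensions that fixes $M$ pointwise, then $\Omega_{N_1}\subset\Omega_{N_2}$ and $f\circ E_{N_1}=E_{N_2}$ on $\Omega_{N_1}$. In particular, there is at most one such $f$.*

*Proof.* (a) The domain $D$ of $(v,\lambda)\mapsto\gamma_v(\lambda)$ is open, and $\theta$ is smooth on $D$. Since $\theta'>0$, the map $(v,\lambda)\mapsto(v,\theta)$ is a diffeomorphism of $D$ onto an open set. It maps each interval of definition onto an interval containing $0$.

(b) Let $LN\to N$ be the $\mathbb S^{n-2}$-bundle of future null directions. Consider the smooth map
$$D\to LN,\qquad (v,\lambda)\mapsto\mathbb R_{>0}\,\gamma_v'(\lambda).$$
It is bijective because every maximal null geodesic meets $S$ exactly once. Its inverse is smooth by the implicit function theorem, because null geodesics cross $S$ transversally. Under the diffeomorphisms $\Omega_N\cong D\cong LN$, the map $E_N$ becomes the bundle projection and $K\times\{0\}$ becomes $LN|_S$.

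(c) Two choices of $g$ differ by a factor $\phi^{-2}$ with $\phi=1$ near $S$. Then $\tilde u$ has the same initial values as $u$, so (2) shows that both choices give the same parameter $\theta$. Given $f$, we may therefore choose the metric on $N_1$ to be the pullback of the one on $N_2$. Then $f$ preserves geodesics and equation (1), which gives the inclusion and the identity. The identity determines $f$ because $E_{N_1}$ is onto. ∎

### Step 2. Any two extensions agree

Let $N_1,N_2$ be any two extensions of $M$. Write $g_i,\Omega_i,E_i$ for their data from Step 1.

**Lemma 4.** *At each point of $\Omega_1\cap\Omega_2$, the quadratic forms $E_1^*g_1$ and $E_2^*g_2$ are positive multiples of each other.*

*Proof.* Fix $v_0\in K$ and a Euclidean norm on the space of quadratic forms on $T_{v_0}K\oplus\mathbb R$. For an extension $N$ and $(v_0,\theta)\in\Omega_N$, put
$$Q_N(\theta)=\frac{(E_N^*g)_{(v_0,\theta)}}{\|(E_N^*g)_{(v_0,\theta)}\|}.$$
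The denominator is nonzero because $E_N$ is a submersion. Rescaling $g$ by a positive function does not change $Q_N$. We claim that $Q_N$ is real-analytic in $\theta$.

Work on a product neighbourhood of $(v_0,\theta_0)\in\Omega_N$ that $E_N$ maps into a Minkowski chart, with $\theta$ in an interval on which $|\theta-\theta_0|<\pi/2$. In the chart, null geodesics are straight lines. So
$$E_N(v,\theta)=a(v)+s(v,\theta)\,b(v),$$
where $a(v)=E_N(v,\theta_0)$ and $b(v)=\partial_\theta E_N(v,\theta_0)\neq0$. The function $s$ is smooth, with $s=0$ and $\partial_\theta s=1$ at $\theta=\theta_0$.

Apply (2) with $\tilde g=\eta$. Since $\tilde q=0$, on each of these lines $\tilde u$ is an affine function of $s$. Dividing by its value at $s=0$ gives
$$\theta-\theta_0=\arg(1+zs)$$
for some $z=z(v)\in\mathbb C$. Differentiation at $\theta_0$ shows that $z=c(v)+i$ with $c(v)$ real. Thus $\tau:=\tan(\theta-\theta_0)$ equals $s/(1+cs)$. It follows that $1-c\tau=(1+cs)^{-1}>0$ and
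$$E_N(v,\theta)=a(v)+\frac{\tau}{1-c(v)\tau}\,b(v). \tag{3}$$
The coefficient $c(v)=\frac12\partial_\theta^2s(v,\theta_0)$ is smooth, as are $a$ and $b$. By (3), all first partial derivatives of $E_N$, evaluated at $(v_0,\theta)$, are analytic in $\theta$. Hence so is $(E_N^*\eta)_{(v_0,\theta)}$, and so is its normalization $Q_N$. This proves the claim.

By Lemma 3(c), $E_1=E_M=E_2$ on the open set $\Omega_M$. Hence $Q_{N_1}=Q_{N_2}$ near $\theta=0$. Their common domain is an interval by Lemma 3(a), so they agree on all of it by the identity theorem. ∎

Call a subset of $K\times\mathbb R$ a *sky* if it equals $E_N^{-1}(p)$ for some extension $N$ and some $p\in N$. A sky is an embedded $(n-2)$-sphere. It is therefore compact and, since $n\ge3$, connected.

**Lemma 5.** *Two skies are equal or disjoint.*

*Proof.* Suppose that $A_1=E_1^{-1}(p_1)$ meets $A_2=E_2^{-1}(p_2)$. Since $E_i$ is a submersion and $g_i$ is nondegenerate, the radical of the bilinear form $E_i^*g_i$ is $\ker dE_i$. By Lemma 4,
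$$\ker dE_1=\ker dE_2\quad\text{on }\Omega_1\cap\Omega_2.$$
So $E_2$ is locally constant on the open subset $A_1\cap\Omega_2$ of $A_1$. Hence $A_1\cap A_2$ is open in $A_1$. It is also closed in $A_1$, because $A_2$ is compact. Since $A_1$ is connected, $A_1\subset A_2$. By symmetry, $A_1=A_2$. ∎

### Step 3. The set of skies is an extension

Define
$$\widehat M=\{\text{all skies}\}.$$
This is a set, as its elements are subsets of $K\times\mathbb R$. By Lemma 5, the skies partition the open set $\Omega=\bigcup_N\Omega_N$. Let $P:\Omega\to\widehat M$ be the projection, and give $\widehat M$ the quotient topology. For each extension $N$, define
$$j_N:N\to\widehat M,\qquad j_N(p)=E_N^{-1}(p).$$

*Topology.* The map $j_N$ is injective. It is continuous because $j_N\circ E_N=P|_{\Omega_N}$ and $E_N$ is an open surjection. It is open because $P^{-1}(j_N(U))=E_N^{-1}(U)$ for every $U\subset N$. Consequently $P$ is open, so $\widehat M$ inherits second countability from $\Omega$.

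By Lemmas 3(c) and 5, $j_N|_M=j_M$. We identify $M$ with $j_M(M)$. The connected open sets $j_N(N)$ cover $\widehat M$ and all contain $M$, so $\widehat M$ is connected.

*Hausdorff property.* Two distinct skies $E_1^{-1}(p_1)$ and $E_2^{-1}(p_2)$ are disjoint compact sets. They therefore have disjoint open neighbourhoods $O_1,O_2$ in $K\times\mathbb R$. A bundle projection with compact fibre is a closed map, so
$$U_i=N_i\setminus E_i(\Omega_i\setminus O_i)$$
is an open neighbourhood of $p_i$. The sky of every point of $U_i$ lies in $O_i$. Hence the open sets $j_{N_1}(U_1)$ and $j_{N_2}(U_2)$ are disjoint.

*Conformal structure.* The transition map $h=j_{N_2}^{-1}\circ j_{N_1}$ has domain $E_1(\Omega_1\cap\Omega_2)$ and satisfies $h\circ E_1=E_2$ on $\Omega_1\cap\Omega_2$. Locally $h=E_2\circ\xi$, where $\xi$ is a smooth local section of $E_1$. So $h$ is smooth, and by Lemma 4
$$h^*g_2=\xi^*E_2^*g_2\quad\text{is a positive multiple of}\quad \xi^*E_1^*g_1=g_1.$$
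Moreover, $h$ preserves time orientation, since it sends $\partial_\theta E_1$ to $\partial_\theta E_2$. Thus $\widehat M$ has a smooth structure and a time-oriented conformal class for which every $j_N$ is an embedding. It is conformally flat because the $j_N(N)$ cover it.

*$S$ is a Cauchy hypersurface of $\widehat M$.* Let $\sigma$ be an inextendible future timelike curve in $\widehat M$. It meets some $j_N(N)$, so it meets $S$ by (∗).

To see that it does so only once, recall that $P^{-1}(S)=K\times\{0\}$. Since skies are connected, $\widehat M\setminus S$ is the disjoint union of the two open sets
$$\widehat M^\pm=P(\Omega\cap\{\pm\theta>0\}).$$
The chronological future of $S$ in $M$ lies in $\widehat M^+$. Otherwise it would contain a point $E_M(v,\theta)$ with $\theta\le0$, and a timelike curve from $S$ to that point, followed by $\gamma_v$, would meet $S$ twice, contrary to (F1). Likewise, the chronological past of $S$ in $M$ lies in $\widehat M^-$.

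So each time $\sigma$ meets $S$, it passes from $\widehat M^-$ to $\widehat M^+$. In particular, the closed set $\sigma^{-1}(S)$ is discrete. Between two consecutive meetings, $\sigma$ would pass from $\widehat M^+$ to $\widehat M^-$ without meeting $S$, which is impossible. Hence $\sigma$ meets $S$ exactly once.

Finally, flows of complete timelike vector fields identify both $M$ and $\widehat M$ with $S\times\mathbb R$. So $\widehat M$ is orientable, like $M$. We have shown that $\widehat M$ is an extension of $M$.

### Step 4. Maximality and uniqueness

For each extension $N$, the embedding $j_N$ fixes $M$ pointwise. It is a Cauchy embedding because $S$ is a Cauchy hypersurface of both $N$ and $\widehat M$. It is unique by Lemma 3(c).

Let $f:\widehat M\to N$ be a Cauchy embedding into a conformally flat spacetime. By Lemma 2, $f|_M$ makes $N$ an extension of $M$. The embedding $f\circ j_N:N\to N$ fixes $M$ pointwise, so it is the identity by Lemma 3(c). Hence $f$ is onto, and $\widehat M$ is maximal.

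If $N$ is any maximal extension of $M$, then the Cauchy embedding $j_N$ is onto. It is therefore the unique conformal diffeomorphism $N\to\widehat M$ fixing $M$ pointwise. This proves Theorem 1. ∎

**Remark.** The parameter $\theta$ cannot be dropped from the definition of a sky. In the Einstein cylinder $\mathbb S^{n-1}\times\mathbb R$, the points $(x,t)$ and $(-x,t+\pi)$ lie on exactly the same light rays. For the product metric and $S=\{t=0\}$, equation (1) gives $u=e^{i\lambda}$ and $\theta=t$, which separates them.

## 4. Real-analytic conformal structures

Call a spacetime *locally analytic* if every point has a smooth chart in which some metric of the conformal class has real-analytic coefficients.

**Theorem 6.** *Theorem 1 remains true when "conformally flat" is replaced by "locally analytic", both in its statement and in the definitions of extension and maximality.*

*Proof.* Local analyticity passes from the $j_N(N)$ to $\widehat M$, just as flatness did. The only other use of flatness was formula (3). It served to show that, in a suitable chart, the first partial derivatives of $E_N$ at $(v_0,\theta)$ are analytic in $\theta$.

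Take instead a chart around $E_N(v_0,\theta_0)$ with an analytic metric $\tilde g=\phi^{-2}g$, whose Christoffel symbols we denote by $\tilde\Gamma$. Along each ray put
$$x=E_N(v,\theta),\qquad k=\frac{dx}{d\tilde\lambda},\qquad \tilde u=\frac u\phi,\qquad w=\frac{d\tilde u}{d\tilde\lambda}.$$
We have $d\tilde\lambda/d\theta=\phi^{-2}|u|^2=|\tilde u|^2$. By the geodesic equation and (2), $y=(x,k,\tilde u,w)$ satisfies
$$\frac{dy}{d\theta}=|\tilde u|^2\Big(k,\ -\tilde\Gamma_x(k,k),\ w,\ -\frac{\mathrm{Ric}_{\tilde g}(k,k)}{n-2}\,\tilde u\Big).$$
The right-hand side is a real-analytic vector field, so its flow $\Psi$ is real-analytic. Near $(v_0,\theta_0)$,
$$y(v,\theta)=\Psi\big(\theta-\theta_0,\ y(v,\theta_0)\big),$$
and $y(v,\theta_0)$ is smooth in $v$. By the chain rule, $E_N$ and its first partial derivatives, evaluated at $(v_0,\theta)$, are analytic in $\theta$. Hence so is $(E_N^*\tilde g)_{(v_0,\theta)}$. Lemma 4 follows as before, and the rest of the proof is unchanged. ∎
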